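# An elementary existence proof for gradient polyconvex bodies with varifold cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kružík, Mariano and Mucci gave an existence theorem for gradient polyconvex bodies whose cracks are curvature varifolds. Their proof uses the Federer–Fleming closure theorem, Ambrosio's SBV and GSBV compactness theorems, and the Allard–Mantegazza compactness theorem. We give a short proof that uses none of these, replacing them all by the compact embedding of BV in $L^1_{\rm loc}$. We also show that the Dirichlet condition in the statement needs a qualification, and we supply it.

## 1. Statement and background

### Setting

Let $\Omega\subset\mathbb R^3$ be bounded and open. Fix $\bar p,p,q,r>1$ and $s,K,C,a_0,a_1,a_2>0$. This includes the range $p>2$, $q\ge p/(p-1)$ of [1].

The density $W(F,\Delta)\in[0,\infty]$ is continuous, and convex in $\Delta=(\Delta_1,\Delta_2)\in\mathbb R^{3\times3\times3}\times\mathbb R^3$. It equals $+\infty$ if $\det F\le0$. Otherwise, for some $c>0$,
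$$W(F,\Delta)\ge c\big(|F|^p+|\operatorname{cof}F|^q+(\det F)^r+(\det F)^{-s}+|\Delta_1|^q+|\Delta_2|^r\big).\tag{1}$$

**Cracks.** Let $\mathbb G$ be the set of planes through $0$ in $\mathbb R^3$, identified with their orthogonal projections $P$. A finite measure $V$ on $\Omega\times\mathbb G$ is an *integral varifold* if
$$\int\varphi\,dV=\int_\Sigma\varphi(x,T_x\Sigma)\,\theta(x)\,d\mathcal H^2$$
for a countably 2-rectifiable Borel set $\Sigma$ and a multiplicity $\theta:\Sigma\to\{1,2,\dots\}$. Its weight is $\mu_V=\theta\,\mathcal H^2\llcorner\Sigma$.

A *curvature varifold with boundary* is such a $V$, together with $A\in L^1(V)$ and a finite $\mathbb R^3$-valued measure $\partial V$ on $\Omega\times\mathbb G$, satisfying
$$\int\big(P_{lj}\,\partial_{x_j}\varphi+A_{ljk}\,\partial_{P_{jk}}\varphi+A_{jlj}\,\varphi\big)\,dV=-\int\varphi\,d(\partial V)_l\tag{2}$$
for $l=1,2,3$ and $\varphi\in C_c^\infty(\Omega\times\mathbb R^{3\times3})$. Repeated indices are summed. Weak convergence of measures is always tested against continuous functions with compact support.

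**Deformations.** Write $\nabla$ for the approximate gradient, $D$ for the distributional derivative, and $M(F)=(1,F,\operatorname{cof}F,\det F)$. The graph current of $y$ acts on 3-forms on $\Omega\times\mathbb R^3$ by
$$G_y(\omega)=\int_\Omega(\mathrm{id},y)^\#\omega=\int_\Omega\langle\omega(x,y(x)),M(\nabla y(x))\rangle\,dx .$$

Let $\mathcal T$ be the set of $\phi\in C^1(\mathbb R^N)$ whose gradient has compact support. A map $u:\Omega\to\mathbb R^N$ is in $GSBV$ if $\phi(u)\in SBV_{\rm loc}$ for all $\phi\in\mathcal T$. Its jump set $S(u)$ is the union of the approximate discontinuity sets $S(\phi(u))$. A countable, uniformly dense family of $\phi$ gives the same union.

The class $\mathcal A$ consists of the pairs $(y,V)$ with the following properties.

* **(A1)** $V$ is a curvature varifold with boundary, and $A\in L^{\bar p}(V)$.
* **(A2)** $y:\Omega\to\mathbb R^3$ is approximately differentiable a.e., with $|y|\le K$ and $\det\nabla y>0$ a.e. Moreover $\nabla y\in L^p$, $\operatorname{cof}\nabla y\in L^q$, $\det\nabla y\in L^r$ and $1/\det\nabla y\in L^s$.
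* **(A3)** $\pi_\#|\partial G_y|\le C\mu_V$, where $\pi(x,\xi)=x$. In dual form, for all smooth compactly supported 2-forms $\eta$,
$$|G_y(d\eta)|\le C\int_\Omega\sup_\xi\|\eta(x,\xi)\|\,d\mu_V(x).\tag{3}$$
* **(A4)** The maps $u=\operatorname{cof}\nabla y$ and $u=\det\nabla y$ are in $GSBV$ and satisfy $\mathcal H^2\llcorner S(u)\le\mu_V$. Their gradients are in $L^q$ and $L^r$ respectively.

This is the class of [1, §4], apart from the boundary condition discussed below. The energy is $\mathcal F(y,V)=J(y)+\mathcal E(V)$, where
$$J(y)=\int_\Omega W(\nabla y,\nabla\operatorname{cof}\nabla y,\nabla\det\nabla y)\,dx,$$
$$\mathcal E(V)=a_0\,\mu_V(\Omega)+a_1\int|A|^{\bar p}\,dV+a_2\|\partial V\|.$$
The non-interpenetration condition of [1] is
$$\int_\Omega f(x,y(x))\det\nabla y\,dx\le\int_{\mathbb R^3}\sup_x f(x,\xi)\,d\xi\qquad\text{for } 0\le f\in C_c^\infty(\Omega\times\mathbb R^3).\tag{4}$$

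### Results

**Theorem 1.** *Every sequence $(y_h,V_h)$ in $\mathcal A$ with bounded energy has a subsequence such that, for some $(y,V)\in\mathcal A$,*
$$y_h\to y\ \text{ and }\ M(\nabla y_h)\to M(\nabla y)\ \text{ a.e. and in }L^1,\qquad V_h\rightharpoonup V,\tag{5}$$
*and $\mathcal F(y,V)\le\liminf\mathcal F(y_h,V_h)$.*

*Consequently, $\mathcal F$ attains its minimum on every subclass of $\mathcal A$ that is closed under (5) and contains a pair of finite energy. Closed subclasses include $\mathcal A$ itself and those obtained by imposing (4), by prescribing $y$ on a measurable subset of $\Omega$, or both.*

In [1] one also requires "$y=y_0$ on $\Gamma_0$", where $\Gamma_0\subset\partial\Omega$. The sense of this condition is not specified, and the proof asserts without argument that it passes to the limit. For the inner trace this can fail, because a crack can run into $\Gamma_0$. Under that reading the existence statement is in fact false. The next theorem gives correct versions and a counterexample.

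**Theorem 2.** *Let $\Omega$ be Lipschitz, $\Gamma_0\subset\partial\Omega$ Borel, and $y_0:\Gamma_0\to\mathbb R^3$ measurable. Boundary values are inner traces. Each class below is assumed to contain a pair of finite energy, and (4) may be imposed or not.*

*(a) Allow cracks to lie on $\Gamma_0$: let $V$ range over varifolds in a fixed bounded open set $U\supset\Omega\cup\Gamma_0$, with weight supported in $\overline\Omega$. Then $\mathcal F$ attains its minimum under the condition $y=y_0$ a.e. on $\Gamma_0\setminus\Sigma$.*

*(b) On $\mathcal A_0=\{(y,V)\in\mathcal A: y=y_0\text{ a.e. on }\Gamma_0\}$, the minimum is attained if and only if the weights of some minimizing sequence converge weakly in $\mathbb R^3$ to a measure that does not charge $\Gamma_0$. It is always attained on the subclass of $\mathcal A_0$ whose cracks lie in a fixed closed subset of $\mathbb R^3\setminus\Gamma_0$.*

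*(c) There are data satisfying all the hypotheses of [1] for which the minimum on $\mathcal A_0$ is not attained.*

### Previous work and what is new

The varifold model of cracks is due to Giaquinta, Mariano, Modica and Mucci [2]. Gradient polyconvexity, and existence without cracks, are due to Benešová, Kružík and Schlömerkemper [3]; see also [4]. The only proof I know for the combined model is that of [1]. The present proof removes its main inputs.

| Input quoted in [1] | Replacement |
|---|---|
| Federer–Fleming closure theorem [5], to identify weak limits of minors | The minors converge strongly, so only the limit of $\nabla y_h$ must be identified |
| SBV and GSBV compactness [6, 7] | A single inequality between measures, which passes to the limit (Lemma 4) |
| Compactness of curvature varifolds [8, 9], based on Allard's theorem [10] | The slices of such a varifold are BV functions (Proposition 5) |

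The first two replacements exploit features of the model: cofactor and determinant determine the gradient, and the limit crack already carries all singular parts. The third needs no monotonicity formula or blow-up. A reader willing to quote varifold compactness, as [1] does, can skip the proof in §3. Sections 2–4 prove Theorem 1, and §5 concerns only the boundary condition.

Several ideas are borrowed.

* Cramer's rule is used in [3, 4] after weak continuity of minors. Here it replaces weak continuity.
* Composition with test functions comes from the proofs of SBV compactness in [6, 11].
* The BV regularity of slices is known for Jacobians and currents [12, 13]. See also [14] for a recent BV approach to integral currents.
* The duality argument for $A$ follows [8], and Step 4 of §4 is the classical Mazur-lemma proof of a case of Ioffe's theorem [15].
* The condition in Theorem 2(a) is the usual one in variational fracture [16].

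Statements about [1] refer to its arXiv text. As I recall, the journal version remarks that traces need not pass to the limit and suggests confining the cracks. I have not been able to check this, and I claim no priority for either remark.

## 2. Two lemmas

Besides basic measure theory, functional analysis and the area formula, Theorem 1 uses only the following textbook facts. Here $O\subset\mathbb R^n$ is open.

* **(F1)** A bounded sequence in $BV(O)$ has a subsequence converging in $L^1_{\rm loc}(O)$ and a.e. [7, Thm. 3.23].
* **(F2)** A function $v\in BV(O)$ is approximately differentiable a.e., and
$$Dv=\nabla v\,dx+(v^+-v^-)\,\nu\,\mathcal H^{n-1}\llcorner S(v)+D^cv,$$
with $v^+\ne v^-$ at $\mathcal H^{n-1}$-a.e. point of $S(v)$. The Cantor part $D^cv$ is singular and vanishes on sets of finite $\mathcal H^{n-1}$ measure [7, §§3.7, 3.9]. By definition, $v\in SBV$ if $D^cv=0$.
* **(F3)** Approximate gradients obey the usual rules of calculus, and agree a.e. on a set where two functions agree. A function approximately differentiable a.e. on a measurable set $E$ is Lipschitz on each of countably many measurable sets covering almost all of $E$ [17, 3.1.8].

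Call a locally finite sum of unit Dirac masses, with repetitions allowed, a *counting measure*.

**Lemma 3.** *Let $X\subset\mathbb R^N$ be open, and let $\sigma_h^z$ be counting measures on $X$ for a.e. $z\in O$. Suppose that, for each $\varphi\in C_c^\infty(X)$, the functions*
$$\sigma_h(\varphi):z\mapsto\int\varphi\,d\sigma_h^z$$
*are bounded in $BV(O)$. Then, along a subsequence, $\sigma_h^z$ converges weakly to a counting measure $\sigma^z$ for a.e. $z$. Moreover $\sigma_h(\varphi)\to\sigma(\varphi)$ in $L^1_{\rm loc}(O)$ for each such $\varphi$.*

*Proof.* Choose a countable family in $C_c^\infty(X)$ that contains nonnegative cutoffs for a compact exhaustion of $X$, and that approximates each element of $C_c(X)$ uniformly with supports in a fixed compact set. By (F1) and a diagonal argument, for a.e. $z$ the numbers $\sigma_h^z(\varphi)$ converge for every $\varphi$ in the family.

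For such $z$, the measures $\sigma_h^z$ are locally bounded and converge weakly. Each compact set contains boundedly many of their atoms, and these converge along a subsequence. So the limit is a counting measure. Finally, a sequence that converges a.e. and is precompact in $L^1_{\rm loc}$ converges in $L^1_{\rm loc}$. ∎

**Lemma 4.** *Let $\mu_h\rightharpoonup\mu$ in $\Omega$, where $\mu$ is finite and concentrated on a Borel set $\Sigma$ with $\mathcal H^2(\Sigma)<\infty$. Suppose that $v_h\to v$ in $L^1(\Omega)$, that $g_h\rightharpoonup g$ in $L^1(\Omega;\mathbb R^3)$, and that*
$$|Dv_h-g_h\,dx|\le L\mu_h$$
*for a constant $L$. Then $v\in SBV(\Omega)$, $\nabla v=g$, and $\mathcal H^2(S(v)\setminus\Sigma)=0$.*

*Proof.* For $\Phi\in C_c^\infty(\Omega;\mathbb R^3)$, pass to the limit in
$$\Big|\int(v_h\operatorname{div}\Phi+g_h\cdot\Phi)\,dx\Big|\le L\int|\Phi|\,d\mu_h .$$
This gives $|Dv-g\,dx|\le L\mu$. So $Dv-g\,dx$ is a finite measure concentrated on $\Sigma$, and (F2) gives all three conclusions. ∎

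## 3. The limit crack

The following statement is due to Mantegazza [9]. We prove it from Lemma 3.

**Proposition 5.** *If the $V_h$ satisfy (A1) and $\sup_h\mathcal E(V_h)<\infty$, then a subsequence converges weakly to some $V$ satisfying (A1), and $\mathcal E(V)\le\liminf\mathcal E(V_h)$ along it.*

*Proof.* Along a subsequence, the bounded measures $V_h$, $A_hV_h$ and $\partial V_h$ converge weakly to limits $V$, $\alpha$ and $\partial V$. For $\Psi\in C_c$, Hölder's inequality gives
$$\Big|\int\Psi\cdot d\alpha\Big|\le\|\Psi\|_{L^{\bar p'}(V)}\,\liminf\|A_h\|_{L^{\bar p}(V_h)} .$$
Hence $\alpha=AV$ with $\|A\|_{L^{\bar p}(V)}\le\liminf\|A_h\|_{L^{\bar p}(V_h)}$. Identity (2) is linear in the three measures, so it passes to the limit. Masses are lower semicontinuous. It remains to show that $V$ is integral.

**Slices.** Write $x=(z,t)\in\mathbb R^2\times\mathbb R$. A plane not containing $e_3$ is spanned by the vectors $e_i+m_ie_3$, $i=1,2$, for a unique slope $m\in\mathbb R^2$. This identifies an open subset of $\Omega\times\mathbb G$ with $X=\Omega\times\mathbb R^2$, with coordinates $(z,t,m)$. The projection of such a plane onto $\mathbb R^2$ has Jacobian $\kappa=(1+|m|^2)^{-1/2}$.

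Put
$$\sigma_h^z=\sum_t\theta_h(z,t)\,\delta_{(z,t,m_h(z,t))},$$
summing over the points $(z,t)\in\Sigma_h$ whose tangent plane has a slope $m_h(z,t)$. By the area formula,
$$\int_X\psi\,\kappa\,dV_h=\int_{\mathbb R^2}\sigma_h(\psi)\,dz\qquad\text{for Borel }\psi\ge0.\tag{6}$$
In particular, $\sigma_h^z$ is a finite counting measure for a.e. $z$.

**The slices are BV.** Fix $\varphi\in C_c^\infty(X)$ and $i\in\{1,2\}$. The field $Y=\varphi\,\kappa\,(e_i+m_ie_3)$, extended by zero, is smooth on $\Omega\times\mathbb G$ and satisfies $PY=Y$. Fix a smooth compactly supported extension of $Y$ to $\Omega\times\mathbb R^{3\times3}$.

For smooth $\zeta=\zeta(x)$, test (2) with $\zeta Y_l$ and sum over $l$. The only term containing a derivative of $\zeta$ is $PY\cdot\nabla\zeta=Y\cdot\nabla\zeta$. The other terms are controlled by the energy bound, so
$$\Big|\int Y\cdot\nabla\zeta\,dV_h\Big|\le c(\varphi)\sup|\zeta|.$$
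Take $\zeta=g(z)f(t)$, with $g\in C_c^\infty(\mathbb R^2)$, $f$ smooth and $|f|\le1$. By (6), the integral equals
$$\int\big(\sigma_h(\varphi f)\,\partial_ig+\sigma_h(\varphi f'm_i)\,g\big)\,dz.$$
Therefore, with $c_\varphi$ independent of $h$ and $f$,
$$\big|D\sigma_h(\varphi f)-\sigma_h(\varphi f'm)\,dz\big|(\mathbb R^2)\le c_\varphi.\tag{7}$$

The case $f=1$, together with (6), shows that Lemma 3 applies. We obtain counting measures $\sigma^z$, each carried by the fibre over $z$. Since $\Omega$ is bounded, the convergence in Lemma 3 holds in $L^1(\mathbb R^2)$. Thus (7) holds for $\sigma$. Also, (6) holds for $V$ and $\sigma$, first for $\psi\in C_c^\infty(X)$ and then for all Borel $\psi\ge0$.

**Each atom moves with its own slope.** Let $B\Subset X$ be an open ball with rational centre and radius. Choose $\varphi\ge0$ with $\{\varphi>0\}=B$. Let $E$ be the set of $z$ for which
$$\sigma^z\llcorner B=k(z)\,\delta_{(z,u(z),b(z))}$$
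for some point $(z,u(z),b(z))$ and some integer $k(z)\ge1$. This set is measurable, since it is where $\varphi\sigma^z$ has positive mass and zero variance.

Put $w=\sigma(\varphi)$. On $E$ we have $w>0$ and
$$u=\sigma(\varphi t)/w,\qquad\sigma(\varphi f)=f(u)\,w,\qquad\sigma(\varphi f'm)=f'(u)\,w\,b .$$
As a quotient of BV functions, $u$ is approximately differentiable a.e. on $E$. By (F3), a.e. on $E$,
$$\nabla\sigma(\varphi f)-\sigma(\varphi f'm)=f'(u)\,w\,(\nabla u-b)+f(u)\,\nabla w .$$
By (7) and (F2), both the left side and $\nabla w$ have $L^1$ norm at most $c_\varphi$. Hence
$$\int_E|f'(u)|\,w\,|\nabla u-b|\,dz\le2c_\varphi .$$
Take $f(t)=\sin\lambda t$ and $f(t)=\cos\lambda t$, add the two inequalities, and let $\lambda\to\infty$. This gives $b=\nabla u$ a.e. on $E$.

**Conclusion.** Let $Z_B=\{(z,t,m)\in B:z\in E\}$. By (6),
$$\int_{Z_B}\psi\,dV=\int_Ek\,\psi(z,u,\nabla u)\sqrt{1+|\nabla u|^2}\,dz .$$
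By (F3) and the area formula, $V\llcorner Z_B$ is the integral varifold of the graph of $u|_E$, with multiplicity $k$.

Every atom of $\sigma^z$ is isolated, so it belongs to some $Z_B$. By (6), the countably many sets $Z_B$ cover $V$-almost all of $X$. The same argument applies with $e_1$ or $e_2$ in place of $e_3$, and no plane contains all three vectors. Making the resulting sets disjoint, we express the finite measure $V$ as a countable sum of integral varifolds. So $V$ is integral. ∎

## 4. Proof of Theorem 1

We pass to subsequences without relabelling. We may assume that $\mathcal F(y_h,V_h)$ tends to its lower limit and that $J(y_h)$ converges. Let $V$ be given by Proposition 5. Since $\mathbb G$ is compact,
$$\mu_h:=\mu_{V_h}\rightharpoonup\mu_V=\theta\,\mathcal H^2\llcorner\Sigma .$$
Write $F_h=\nabla y_h$.

**Step 1: cofactors and determinants.** Let $u_h=\operatorname{cof}F_h$. By (1), $u_h$ is bounded in $L^q$, and we may assume $\nabla u_h\rightharpoonup g$ in $L^q$. Every $\phi\in\mathcal T$ is bounded, and the jumps of $\phi(u_h)$ are at most $2\|\phi\|_\infty$. So (A4) gives
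$$|D(\phi(u_h))-\nabla\phi(u_h)\nabla u_h\,dx|\le2\|\phi\|_\infty\,\mu_h.\tag{8}$$

Thus Lemma 3 applies to $\sigma_h^x=\delta_{u_h(x)}$, and these measures converge weakly for a.e. $x$. By Fatou's lemma, $u_h(x)$ has a finite cluster point $u(x)$ for a.e. $x$. The weak limit must then be $\delta_{u(x)}$. Hence $u_h\to u$ a.e.

It follows that $\phi(u_h)\to\phi(u)$ and $\nabla\phi(u_h)\to\nabla\phi(u)$ boundedly a.e. In particular, $\nabla\phi(u_h)\nabla u_h\rightharpoonup\nabla\phi(u)g$ in $L^1$. Lemma 4, applied to (8), yields
$$\phi(u)\in SBV,\qquad\nabla(\phi(u))=\nabla\phi(u)\,g,\qquad\mathcal H^2\big(S(\phi(u))\setminus\Sigma\big)=0 .$$
So $u\in GSBV$, and $\mathcal H^2\llcorner S(u)\le\mu_V$ because $\theta\ge1$. Taking $\phi$ equal to a coordinate function on larger and larger balls gives $\nabla u=g$.

The same argument, with $r$ in place of $q$, gives $\det F_h\to d$ a.e. Here $d\in GSBV$, $\mathcal H^2\llcorner S(d)\le\mu_V$, and $\nabla\det F_h\rightharpoonup\nabla d$ in $L^r$.

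**Step 2: all minors converge strongly.** We have $d\ge0$, and (1) with Fatou's lemma gives $\int d^{-s}<\infty$. So $d>0$ a.e. By Cramer's rule,
$$F_h=\frac{\operatorname{cof}(\operatorname{cof}F_h)}{\det F_h}\longrightarrow F:=\frac{\operatorname{cof}u}{d}\qquad\text{a.e.}$$
By continuity, $\operatorname{cof}F=u$ and $\det F=d$. Fatou's lemma gives $F\in L^p$, $u\in L^q$ and $d\in L^r$. Since $p,q,r>1$, Vitali's theorem gives $M(F_h)\to M(F)$ in $L^1$.

**Step 3: $F$ is the gradient of an admissible deformation.** Choose a smooth cutoff $0\le\chi\le1$ on $\mathbb R^3$ that equals $1$ near $\{|\xi|\le K\}$ and is supported in $\{|\xi|\le2K\}$. For $\Phi\in C_c^\infty(\Omega;\mathbb R^3)$ and $j=1,2,3$, let
$$\eta=\chi(\xi)\,\xi_j\,(\Phi_1\,dx_2\wedge dx_3+\Phi_2\,dx_3\wedge dx_1+\Phi_3\,dx_1\wedge dx_2).$$
Then $G_{y_h}(d\eta)=\int(y_h^j\operatorname{div}\Phi+\nabla y_h^j\cdot\Phi)\,dx$, so (3) gives
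$$|Dy_h^j-\nabla y_h^j\,dx|\le2KC\,\mu_h.\tag{9}$$
By (F1) and the bound $|y_h|\le K$, we may assume $y_h\to y$ a.e. and in $L^1$, with $|y|\le K$. Lemma 4 gives $y\in SBV$ and $\nabla y=F$. This proves (5), (A2) and (A4).

By (5), $G_{y_h}(d\eta)\to G_y(d\eta)$ for every test form $\eta$. The integrand on the right of (3) belongs to $C_c(\Omega)$. So (3) passes to the limit, and $(y,V)\in\mathcal A$.

**Step 4: lower semicontinuity.** By Step 1,
$$\Delta^h:=(\nabla\operatorname{cof}F_h,\nabla\det F_h)\rightharpoonup\Delta:=(\nabla\operatorname{cof}F,\nabla\det F)\quad\text{in }L^1.$$
By Mazur's lemma, there are finite convex combinations $\sum_{k\ge h}\lambda_{hk}\Delta^k$ converging to $\Delta$ a.e. Fix a point $x$ where they converge and where $F_h(x)\to F(x)$.

Let $\ell$ be an affine function with $\ell<W(F(x),\cdot)$ everywhere. Then $\ell\le W(F_k(x),\cdot)$ for all large $k$. Otherwise, the points where this fails would be bounded by the superlinear growth in (1), and a cluster point would contradict the strict inequality. Therefore
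$$\liminf_h\sum_{k\ge h}\lambda_{hk}W(F_k(x),\Delta^k(x))\ge\ell(\Delta(x)).$$
The convex lower semicontinuous function $W(F(x),\cdot)$ is the supremum of such $\ell$. Taking this supremum and using Fatou's lemma, we obtain
$$J(y)\le\liminf_h\sum_{k\ge h}\lambda_{hk}J(y_k)=\lim_hJ(y_h).$$
With Proposition 5, this gives $\mathcal F(y,V)\le\liminf\mathcal F(y_h,V_h)$.

Existence on a closed subclass follows by taking a minimizing sequence. The left side of (4) is continuous under (5), and values prescribed on a subset of $\Omega$ are preserved by a.e. convergence. ∎

## 5. The boundary condition: proof of Theorem 2

Here we also use the Gauss–Green formula for BV functions on Lipschitz domains, and the description of BV functions along almost every line [7, Thms. 3.87, 3.107, 3.108].

### Parts (a) and (b)

The proof of Theorem 1 is unchanged for varifolds in $U$. One applies Proposition 5 in $U$, and reads (A3) and (A4) in $\Omega$. The constraint that the weight be supported in a given closed set survives weak convergence.

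Take a minimizing sequence converging as in (5). In both cases $y_h=y_0$ a.e. on $\Gamma_0\setminus\Sigma_h$. We may assume that $\mu_h\rightharpoonup\bar\mu$ as measures on $\mathbb R^3$, and that the traces of $y_h$ converge weakly* in $L^\infty(\partial\Omega)$ to some $\gamma$. We claim that
$$y=y_0\quad\mathcal H^2\text{-a.e. on every }\bar\mu\text{-null Borel subset of }\Gamma_0.\tag{10}$$

Let $n$ be the outer normal and $D^s$ the singular part of the derivative. For $\Phi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$,
$$\int_{\partial\Omega}y_h^j\,\Phi\cdot n\,d\mathcal H^2-\int_\Omega(y_h^j\operatorname{div}\Phi+\nabla y_h^j\cdot\Phi)\,dx=\int_\Omega\Phi\cdot dD^sy_h^j .$$
Bound the right side by (9), let $h\to\infty$, and use the same formula for $y$. This gives
$$\Big|\int_{\partial\Omega}(\gamma^j-y^j)\,\Phi\cdot n\,d\mathcal H^2+\int_\Omega\Phi\cdot dD^sy^j\Big|\le2KC\int|\Phi|\,d\bar\mu .$$
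The two measures on the left live on disjoint sets, so
$$|\gamma^j-y^j|\,\mathcal H^2\llcorner\partial\Omega\le2KC\,\bar\mu .$$

On $\Gamma^L=\Gamma_0\cap\{|y_0|\le L\}$ we have $|y_h-y_0|\,\mathcal H^2\llcorner\Gamma^L\le(K+L)\mu_h$. In the limit,
$$|\gamma-y_0|\,\mathcal H^2\llcorner\Gamma^L\le(K+L)\,\bar\mu .$$
Since $L$ is arbitrary, the last two displays prove (10).

In (a), $\bar\mu=\mu_V$ in $U$, so (10) applies to $\Gamma_0\setminus\Sigma$. In (b), either hypothesis gives $\bar\mu(\Gamma_0)=0$, so (10) applies to $\Gamma_0$. In each case the limit satisfies the boundary condition and is a minimizer. For the necessity in (b), take the constant sequence at a minimizer. ∎

### Part (c)

Let $\Omega=(0,1)^3$, with points $x=(z,t)$, and let $\Gamma_0$ consist of the bottom and top faces. Set
$$y_0(z,0)=(2z,0),\qquad y_0(z,1)=(z,3),\qquad K\ge4,\quad C\ge7 .$$
Take any admissible exponents. Let
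$$W_0(F)=|F|^p+|\operatorname{cof}F|^q+(\det F)^r+(\det F)^{-s},\qquad w_0=W_0(I).$$
For $\det F>0$, define
$$W(F,\Delta)=\max\{W_0(F),w_0\}+a_0\big(\|F\|_{\rm op}-1\big)^++|\Delta_1|^q+|\Delta_2|^r,$$
and put $W=+\infty$ otherwise. This density satisfies all the hypotheses and is frame indifferent.

**Upper bound.** Let $y_\varepsilon(x)=2x$ for $t<\varepsilon$, and $y_\varepsilon(x)=x+2e_3$ for $t>\varepsilon$. Let $V_\varepsilon$ be the square $\{t=\varepsilon\}$ with multiplicity one. It has $A=0$ and $\partial V_\varepsilon=0$ in $\Omega$.

The boundary of $G_{y_\varepsilon}$ consists of two affine graphs over this square, with area factors $5$ and $2$. So $(y_\varepsilon,V_\varepsilon)\in\mathcal A_0$. Since $y_\varepsilon$ is injective, it also satisfies (4). Its energy is $w_0+a_0+O(\varepsilon)$.

**Lower bound.** Let $(y,V)\in\mathcal A_0$. Let $N(z)$ be the number of points of $\Sigma$ above $z$, and let $\beta\le1$ be the area of $\{N\ge1\}$. The area formula gives
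$$\mu_V(\Omega)\ge\mathcal H^2(\Sigma)\ge\int N\,dz\ge\beta.\tag{11}$$

By (9), which holds for every pair in $\mathcal A$, the measure $D^sy$ is concentrated on $\Sigma$. So for a.e. $z$ with $N(z)=0$, the map $y(z,\cdot)$ is absolutely continuous with the prescribed end values. Its third component increases by $3$, which forces $\int_0^1(\|\nabla y\|_{\rm op}-1)^+dt\ge2$. Hence
$$\mathcal F(y,V)\ge w_0+2a_0(1-\beta)+a_0\beta\ge w_0+a_0 .$$
The infimum is therefore $w_0+a_0$.

**Equality is impossible.** Equality forces $\beta=1$, $A=0$, $\partial V=0$ and $\|\nabla y\|_{\rm op}\le1$ a.e. It also forces equality throughout (11). So $\mu_V(\Omega)=1$, $N=1$ a.e., and almost all tangent planes of $\Sigma$ are horizontal.

Testing (2) with functions that depend only on $x$ near $\mathbb G$ now gives $\partial_1\mu_V=\partial_2\mu_V=0$. Thus $\mu_V=dz\otimes\rho$ for a probability measure $\rho$ on $(0,1)$. Since $\mu_V$ is concentrated on $\Sigma$ and $N=1$ a.e., Fubini's theorem gives $\rho=\delta_\tau$ for some $\tau\in(0,1)$.

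On the box $(0,1)^2\times(0,\tau)$ we then have $D^sy=0$ and $\|\nabla y\|_{\rm op}\le1$. So $y$ is 1-Lipschitz there, which contradicts its trace $y(z,0)=(2z,0)$. ∎

## References

1. M. Kružík, P. M. Mariano, D. Mucci, *Crack occurrence in bodies with gradient polyconvex energies*, arXiv:2102.06641; J. Nonlinear Sci. 32 (2022), doi:10.1007/s00332-021-09769-3.
2. M. Giaquinta, P. M. Mariano, G. Modica, D. Mucci, *Ground states of simple bodies that may undergo brittle fractures*, Physica D 239 (2010), 1485–1502.
3. B. Benešová, M. Kružík, A. Schlömerkemper, *A note on locking materials and gradient polyconvexity*, Math. Models Methods Appl. Sci. 28 (2018), 2367–2401.
4. M. Kružík, P. Pelech, A. Schlömerkemper, *Shape memory alloys as gradient-polyconvex materials*, arXiv:1807.09855.
5. H. Federer, W. H. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960), 458–520.
6. L. Ambrosio, *A new proof of the SBV compactness theorem*, Calc. Var. PDE 3 (1995), 127–137.
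7. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
8. J. E. Hutchinson, *Second fundamental form for varifolds and the existence of surfaces minimising curvature*, Indiana Univ. Math. J. 35 (1986), 45–71.
9. C. Mantegazza, *Curvature varifolds with boundary*, J. Differential Geom. 43 (1996), 807–843.
10. W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.
11. G. Alberti, C. Mantegazza, *A note on the theory of SBV functions*, Boll. Un. Mat. Ital. B (7) 11 (1997), 375–382.
12. R. L. Jerrard, H. M. Soner, *Functions of bounded higher variation*, Indiana Univ. Math. J. 51 (2002), 645–677.
13. L. Ambrosio, B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000), 1–80.
14. G. Del Nin, *Boundary rectifiability and compactness of integral currents via BV functions*, arXiv:2606.11185.
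15. A. D. Ioffe, *On lower semicontinuity of integral functionals. I*, SIAM J. Control Optim. 15 (1977), 521–538.
16. G. A. Francfort, J.-J. Marigo, *Revisiting brittle fracture as an energy minimization problem*, J. Mech. Phys. Solids 46 (1998), 1319–1342.
17. H. Federer, *Geometric Measure Theory*, Springer, 1969.
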